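\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\lrv}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Semilinear heat equations with white noise Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
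We study $\partial_tu-\Delta u=f(u)$ in a smooth bounded domain, with Gaussian Dirichlet data which are white in time. If the linear solution grows like $\dist^{-\alpha}$ at the boundary, the critical growth exponent for $f$ is shown to be $p_c=1+2/\alpha$. For $\alpha<2$ we solve the problem in the whole subcritical range, placing $f(u)$ in a space of mixed smoothness. For absorption of order $p\ge p_c$, which includes the Allen--Cahn equation, the noise disappears in the limit of the regularized problems, whatever deterministic counterterm is added. For the cubic equation on the half-line we find the exact logarithmic rate and a Gaussian limit whose variance does not depend on the strength of the noise.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with semilinear boundary value problems
\begin{equation}\label{1-1}
\begin{alignedat}{2}
\partial_tu-\Delta u&=f(u)&\quad&\text{in }(0,\infty)\times\Omega,\\
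u&=\xi&&\text{on }(0,\infty)\times\Gamma,\\
u|_{t=0}&=u_0&&\text{in }\Omega,
\end{alignedat}
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge1$, with smooth boundary $\Gamma$. Here $\xi$ is a centered Gaussian noise which is white in time, and $f$ grows like $|u|^p$. For $f=0$, the standard deviation of the solution at distance $d$ from $\Gamma$ is of order $d^{-\alpha}$. One has $\alpha=1$ if $n=1$ or if the covariance of $\xi$ is continuous along $\Gamma$, and $\alpha=\frac{n+1}2$ for space-time white noise. The Green function vanishes only to first order on $\Gamma$, so the Duhamel integral of $f(u)$ does not converge absolutely when $p\ge2/\alpha$. For a polynomial $f$ of degree at least two, the meaning of \eqref{1-1} is therefore unclear already on an interval.

The problem goes back to Da Prato and Zabczyk \cite{DZ}, who solved nonlinear equations with Neumann noise and observed that Dirichlet noise does not produce an $L^2(\Omega)$-valued solution. The linear Dirichlet problem was then analyzed in \cite{AB}, \cite{BGPR} and \cite{GP}, and globally Lipschitz nonlinear terms are admitted in \cite{AB} and \cite{GP}. Recent work on superlinear equations avoids the above divergence. The noise is placed in a Neumann condition in \cite{AL}, it is fractional with Hurst parameter greater than $\frac34$ in \cite{ABL}, and it acts on a component which is not multiplied by itself in \cite{DL}. These three papers point out how limited the nonlinear theory for white Dirichlet noise is. Renormalization at the boundary appears in \cite{GH} for noise acting in the interior, and in \cite{X} for linear equations. We know of no earlier result on \eqref{1-1} for superlinear $f$ with $p\ge2/\alpha$.

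We show that the true threshold is not $2/\alpha$ but
\[ p_c:=1+\frac2\alpha . \]
Thus $p_c=3$ for $\alpha=1$, and $p_c=\frac{n+5}{n+1}$ for space-time white noise. (For boundary data which are measures, the critical exponent is $\frac{n+3}{n+1}$, see \cite{MV}.) Let $\xi_\eps$ be a regularization of $\xi$ at parabolic scale $\eps$. We prove the following, with no smallness condition on the noise.
\begin{enumerate}[a)]
\item Let $p<p_c$ and $\alpha<2$. There are deterministic functions $c_\eps$ such that the solutions with boundary values $\xi_\eps+c_\eps$ converge up to a positive lifetime. For odd $f$ one has $c_\eps=0$. If in addition $f'$ is bounded above, the limit is the unique global solution of \eqref{1-1} in a natural class.
\item For absorption terms of order $p\ge p_c$, the variance of the regularized solutions tends to zero for every choice of $c_\eps$.
\item For $f(u)=-u^3$ on the half-line with boundary values $\beta\xi_\eps$, the stationary solutions multiplied by $|\log\eps|^{1/2}$ converge in law to $\sqrt{\pi/6}$ times the linear solution, for every $\beta>0$.
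\end{enumerate}
The condition $\alpha<2$ covers continuous covariances in all dimensions and space-time white noise for $n\le2$. For $\alpha\ge2$ we still prove that $p_c$ is the exact threshold for the disappearance of the noise. We do not prove convergence below $p_c$ in that case, where $p_c\le2$.

To identify the boundary values and to show that $p_c$ cannot be lowered, we use an idea of Denk, Plo\ss, Rau and Seiler \cite{DPRS}, who build on Grubb \cite{Gr}. They solve linear problems with rough boundary data in spaces of mixed smoothness, where the existence of the trace depends on the normal order alone and the tangential order may be arbitrarily negative. We count time among the tangential variables and apply this idea to the nonlinear term. Pointwise, $f(u)$ is of size $d^{-p\alpha}$. In a norm of negative tangential order, its fluctuations are only of size $d^{-(p-1)\alpha}$, and this is integrable against $d$ exactly for $p<p_c$. At the critical exponent, tangential averaging turns the equation into an ordinary differential equation in the normal variable, which produces the logarithm. The spaces of \cite{DPRS} have to be replaced by weighted spaces of random fields, whose properties are proved below.

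The tangential gain comes from the Gaussian Poincar\'e inequality. Its use in singular stochastic equations, with counterterms fixing the mean, follows \cite{LOTT}. The splitting into a rough and a bounded part is that of \cite{DD}. Loss of the noise without renormalization is known from the two-dimensional Allen--Cahn equation \cite{HRW}. The closest relatives of c) are \cite{GRZ} and \cite{CD}, which treat critical random \emph{initial} data with logarithmically vanishing coupling; Malliavin derivatives are also used in \cite{CD}. Our coupling is fixed. Resampling of blocks as a measure of dependence is taken from Wu \cite{Wu}.

Section~\ref{s2} contains the kernel estimates, the spaces of mixed smoothness and their traces. Statement a) is proved in Section~\ref{s3} (Theorems~\ref{3.3} and~\ref{3.5}). Section~\ref{s4} is devoted to b) and to the sharpness of $p_c$ (Theorem~\ref{4.2} and Corollary~\ref{4.3}). The half-line is considered in Section~\ref{s5}, where c) is Theorem~\ref{5.5}.

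\section{Spaces of mixed smoothness and traces}\label{s2}

Fix $T>0$ and put $\Omega_T:=(0,T]\times\Omega$, $\Sigma:=(0,T)\times\Gamma$ and $\LL:=\partial_t-\Delta$. All constructions are causal, hence consistent for different $T$. For $X=(t,x)$ and $Y=(s,y)$ let $|X-Y|:=|t-s|^{1/2}+|x-y|$ and $d(X):=\dist(x,\Gamma)$. Points of $\R\times\Gamma$ are denoted by $\zeta$. Balls of radius $r$ have measure at most $Cr^{n+2}$ in $\Omega_T$ and at most $Cr^{n+1}$ in $\R\times\Gamma$.

Let $\nu$ be the inner unit normal, and choose $r_0\in(0,1)$ so small that normal coordinates are valid within distance $5r_0$ on both sides of $\Gamma$. For $\zeta=(t,z)$ and $0<r<r_0$ we write $\zeta_r:=(t,z+r\nu(z))$ and $(\gamma_rw)(\zeta):=w(\zeta_r)$. The norm of $L^q(\PP)$ is $\|\cdot\|_q$. The initial value $u_0$ is continuous on $\overline\Omega$ and vanishes on $\Gamma$. Constants $c,C>0$ never depend on the parameters $\eps$ and $\lambda$ below.

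\subsection{Green and Poisson kernels}

Let $G(X,Y)$ be the Dirichlet heat kernel, equal to zero for $s\ge t$, and let $K(X,\zeta)$ be its inner normal derivative in $Y$. The same letters denote the integral operators, so $e^{t\Delta}u_0+K\phi+Gw$ solves $\LL u=w$ with boundary values $\phi$. For $0<t-s\le T$ one has the classical bounds
\[ |\partial_t^j\partial_x^\mu\partial_y^{\mu'}G|\le C(t-s)^{-(n+2j+|\mu|+|\mu'|)/2}e^{-c|x-y|^2/(t-s)}, \]
see \cite{EI}. Set
\[ g(X,Y):=\frac{d(X)d(Y)}{|X-Y|^n\,(|X-Y|+d(X)+d(Y))^2},\qquad k(X,\zeta):=\frac{d(X)}{|X-\zeta|^{n+2}} . \]
As $G$ vanishes for $x\in\Gamma$ and for $y\in\Gamma$, we obtain for $\lambda\ge1$ and $\eta\in[0,1]$
\begin{gather}
0\le G\le Cg,\qquad e^{-\lambda(t-s)}G\le C(\lambda^{1/2}|X-Y|)^{-\eta}g,\qquad 0\le K\le Ck,\label{2-1}\\
|K(X,\zeta)-K(X,\zeta')|\le C\frac{|\zeta-\zeta'|}{d(X)}\,k(X,\zeta)\quad\text{if }|\zeta-\zeta'|\le\tfrac12d(X).\label{2-2}
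\end{gather}
Summation over dyadic shells gives
\begin{equation}\label{2-3}
\begin{gathered}
c\le\int_{\R\times\Gamma}k(X,\zeta)\,d\zeta\le C,\qquad \int_\Sigma k(\zeta'_r,\zeta)\,d\zeta'\le C,\\
\int_\Sigma g(\zeta_r,Y)\,d\zeta\le C\min\{r,d(Y)\}.
\end{gathered}
\end{equation}

For very singular deterministic right-hand sides we need a second inverse of $\LL$. Let $E$ be the heat kernel of $\R^n$, and determine $a_1,\dots,a_4$ by $1+\sum_ja_j(-j)^i=0$ for $i=0,\dots,3$. If $y=z+r\nu(z)$ with $r<r_0$, put $y_j:=z-jr\nu(z)$ and
\[ \wt G(X,Y):=E(t-s,x-y)+\sum_{j=1}^4a_jE(t-s,x-y_j). \]
For all other $y\in\Omega$ the sum is omitted. Since $y_j\notin\overline\Omega$, we have $\LL\wt Gw=w$ in $\Omega_T$. Part a) of the next lemma is a version of the $3G$-inequality of \cite{CFZ}.

\begin{lemma}\label{2.1}
Let $\delta\in(0,1)$, $\lambda\ge1$ and $e_\lambda(X):=e^{\lambda t}$.
\begin{enumerate}[a)]
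\item $G[e_\lambda d^{\delta-2}k(\cdot,\zeta)]\le C\lambda^{-\delta/4}e_\lambda k(\cdot,\zeta)$ for all $\zeta\in\R\times\Gamma$.
\item $G[e_\lambda d^{\delta-2}]\le C\lambda^{-\delta/4}e_\lambda$.
\item If $b\in[0,2]$ and $|w|\le e_\lambda d^{\delta-2-b}$, then $|\wt Gw|\le C\lambda^{-\delta/4}e_\lambda d^{-b}$.
\item If $|w|\le d^{\delta-2}$, then $Gw$ and $\wt Gw$ are continuous on $\overline{\Omega_T}$ and vanish at $t=0$. Moreover, $Gw=0$ on $\Sigma$ and $\wt Gw=Gw+K[(\wt Gw)|_\Sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varrho:=|X-Y|$.

a) By \eqref{2-1} with $\eta=\delta/2$, we have to integrate $I:=\varrho^{-\delta/2}g(X,Y)d(Y)^{\delta-2}k(Y,\zeta)$ over $Y$. Let $R:=|X-\zeta|$. If $|Y-\zeta|\ge R/2$, then $k(Y,\zeta)\le Cd(Y)R^{-n-2}$ and $I\le Ck(X,\zeta)\varrho^{\delta/2-n-2}$. Otherwise $\varrho\ge R/2\ge|Y-\zeta|\ge d(Y)$, so $g(X,Y)\le Cd(Y)k(X,\zeta)$ and $I\le Ck(X,\zeta)|Y-\zeta|^{\delta/2-n-2}$. Both singularities are integrable.

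b) Integrate a) over $\zeta$ and use \eqref{2-3}.

c) We have $|x-y|\le3|x-y_j|$ for $x\in\overline\Omega$. Estimating term by term if $\varrho\le10d(Y)$, and by Taylor's formula otherwise, we find
\[ e^{-\lambda(t-s)}|\wt G(X,Y)|\le C\lambda^{-\delta/4}\varrho^{-n-\delta/2}\min\{1,d(Y)/\varrho\}^4 . \]
As $d(X)\le d(Y)+\varrho$, the product of the last factor with $d(Y)^{\delta-2-b}$ is at most $Cd(X)^{-b}\varrho^{\delta-2}$. Integration gives the claim.

d) The assertions are classical if $w$ vanishes near $\Sigma$. They extend by uniform convergence, using b), c) and $|1_{\{d<r\}}w|\le r^{\delta/2}d^{\delta/2-2}$.
\end{proof}

\subsection{The noise}

Let $Q$ be a bounded, symmetric, positive semidefinite operator in $L^2(\Gamma)$. We assume the following throughout Sections~\ref{s2}--\ref{s4}.
\begin{itemize}
\item[\textbf{(N)}] $Q$ is the identity or has a nonnegative integral kernel. There is $\kappa\in[0,n-1]$ such that $cr^{n-1-\kappa}1_B\le Q1_B\le Cr^{n-1-\kappa}$ for all balls $B\subset\Gamma$ of radius $r\le r_0$.
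\end{itemize}
Examples are $Q=I$ ($\kappa=n-1$), continuous nonnegative kernels which are positive on the diagonal ($\kappa=0$), and the kernels $|z-z'|^{-\kappa}$ with $0<\kappa<n-1$. We put $\alpha:=1+\kappa/2$ and $p_c:=1+2/\alpha$. The noise $\xi$ is the centered Gaussian field with
\[ \E\,\xi(\varphi)\xi(\psi)=\langle\varphi,\psi\rangle_\HH:=\int_\Sigma\varphi\,Q\psi . \]

A mollifier at scale $\eps\in(0,r_0]$ is a smooth kernel $0\le\rho_\eps(\zeta',\zeta)\le C\eps^{-n-1}$ such that $\rho_\eps(\cdot,\zeta)$ has integral one and is supported in the future of $\zeta$, within distance $\eps$. Let $\xi_\eps(\zeta'):=\xi(\rho_\eps(\zeta',\cdot))$ and
\[ K_\eps(X,\zeta):=\int K(X,\zeta')\rho_\eps(\zeta',\zeta)\,d\zeta' . \]
We define $k_\eps$ likewise and set $K_0:=K$, $k_0:=k$. Then $K\xi_\eps(X)=\xi(K_\eps(X,\cdot))$, and $Z(X):=\xi(K(X,\cdot))$ is the solution of the linear problem. Lemma~\ref{2.1}~a) and the upper bounds for $k$ in \eqref{2-3} remain true for $k_\eps$.

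By (N), the indicator of a ball of radius $r$ has $\HH$-norm at most $Cr^{n-\kappa/2}$. Furthermore, $k_\eps(X,\zeta)\le C(d(X)+\eps)(|X-\zeta|+\eps)^{-n-2}$. Summation over shells and \eqref{2-2} yield, for $\eta\in[0,1]$,
\begin{equation}\label{2-4}
\|k_\eps(X,\cdot)\|_\HH\le Cd(X)^{-\alpha},\qquad |K_\eps-K|\le C(\eps/d)^\eta(k+k_\eps).
\end{equation}

Random variables are measurable functions of $\xi$. For $h\in L^\infty(\Sigma)$ the function $Qh$ is bounded, and the laws of $\xi$ and $\xi+Qh$ are equivalent. Suppose that $|A(\xi+Qh)-A(\xi)|\le L\|h\|_\HH$ a.s.\ for each such $h$. Then $A$ has all moments and a Malliavin derivative $DA$, with $\|DA\|_\HH\le L$, and $\langle DA,h\rangle_\HH$ is its derivative in the direction $Qh$ (\cite{ES}, \cite{Bo}). We use the Poincar\'e inequality and integration by parts (\cite{Bo}, \cite{Nu}): for $q\ge2$,
\begin{equation}\label{2-5}
\|A-\E A\|_q\le C_q\big\|\,\|DA\|_\HH\big\|_q,\qquad \E\langle DA,h\rangle_\HH=\E[A\,\xi(h)].
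\end{equation}
Suppose that $DA$ is represented by a function $\zeta\mapsto D_\zeta A$. As the kernel of $Q$ is nonnegative,
\begin{equation}\label{2-6}
\|D_\zeta A\|_2\le\psi(\zeta)\ \text{ for all }\zeta\quad\Longrightarrow\quad\|A-\E A\|_2\le C\|\psi\|_\HH .
\end{equation}

\subsection{Boundary traces}

\begin{definition}\label{2.2}
For $a\in\R$ let $M^a$ be the space of measurable random fields $w$ on $\Omega_T$ such that $\|w(X)\|_2$ is bounded on each set $\{d\ge r\}$, $r>0$, and
\[ [w]_a:=\sup_{0<r<r_0}\ \sup_{\|\varphi\|_{L^\infty(\Sigma)}\le1}r^a\Big\|\int_\Sigma\varphi\,\gamma_rw\Big\|_2+\sup_{d(X)\ge r_0}\|w(X)\|_2<\infty, \]
where $\varphi$ is deterministic. A random field $w$ has the \emph{trace} $\phi$ if $\int_\Sigma\varphi\,\gamma_rw\to\phi(\varphi)$ in probability as $r\to0$, for every $\varphi\in C(\overline\Sigma)$.
\end{definition}

Testing with Fourier modes in charts shows that $\E\|\gamma_rw\|^2_{H^\sigma(\Sigma)}\le Cr^{-2a}[w]_a^2$ for $\sigma<-n/2$. So $M^a$ has negative tangential order, while $a$ measures the normal behavior.

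\begin{proposition}\label{2.3}
Let $\delta\in(0,1)$.
\begin{enumerate}[a)]
\item If $w$ is centered and $\|D_\zeta w(X)\|_2\le d(X)^{-a}k_\eps(X,\zeta)$, then $\|w\|_2\le Cd^{-a-\alpha}$ and $[w]_a\le C$.
\item For $w\in M^{2-\delta}$, the limit $Gw(X):=\lim_{r\to0}G[1_{\{d>r\}}w](X)$ exists in $L^2(\PP)$. For $r\le\min\{r_0,d(X)/2\}$ the error is at most $Cd(X)^{-n-1}r^\delta[w]_{2-\delta}$. Moreover, $[Gw]_{-\delta}\le C[w]_{2-\delta}$.
\item For $w\in M^{2-\delta}$, the field $Z+Gw$ has the trace $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The first bound follows from \eqref{2-4} and \eqref{2-6}. For $A=\int_\Sigma\varphi\,\gamma_rw$ with $|\varphi|\le1$, \eqref{2-3} gives $\|D_\zeta A\|_2\le Cr^{-a}$, and \eqref{2-6} applies again.

b) Let $\psi$ be deterministic with $|\psi|\le\omega(d)$. Integrating first over the level sets of $d$, we get for $r<r'\le r_0$
\[ \Big\|\int_{\{r<d<r'\}}\psi w\Big\|_2\le C[w]_{2-\delta}\int_r^{r'}\omega(\tau)\tau^{\delta-2}\,d\tau . \]
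For $\psi=G(X,\cdot)$ and $\tau\le d(X)/2$ we may take $\omega(\tau)=Cd(X)^{-n-1}\tau$. This gives the limit, the error bound and the estimate on $\{d\ge r_0\}$. For $\psi=\int_\Sigma\varphi(\zeta)G(\zeta_r,\cdot)\,d\zeta$ we may take $\omega(\tau)=C\min\{r,\tau\}$ by \eqref{2-3}. Then the integral over $(0,r_0)$ is at most $Cr^\delta$, and the region $\{d\ge r_0\}$ contributes at most $Cr[w]_{2-\delta}$.

c) By b), $Gw$ has trace zero. Further, $\int_\Sigma\varphi\,\gamma_rZ=\xi(\varphi_r)$ with $\varphi_r(\zeta)=\int_\Sigma\varphi(\zeta')K(\zeta_r',\zeta)\,d\zeta'$. The Poisson kernel is an approximate identity, so $\varphi_r\to\varphi$ boundedly on $\Sigma$.
\end{proof}

\subsection{Linearized problems}

For a potential $V$ on $\Omega_T$ let
\[ P_V^\eps(\cdot,\zeta):=\sum_{j\ge0}(GV)^jK_\eps(\cdot,\zeta)\qquad(0\le\eps\le r_0). \]

\begin{lemma}\label{2.4}\quad
\begin{enumerate}[a)]
\item Let $|V|\le Md^{\delta-2}$ with $\delta\in(0,1)$, and let $0<\eta\le\delta/2$. Then, with $C=C(M,\delta)$,
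\[ |P_V^\eps|\le Ck_\eps,\qquad |P_V^\eps-P_V^0|\le C(\eps/d)^\eta(k+k_\eps). \]
For bounded $\phi$, the only bounded solution of $w=K_\eps\phi+G[Vw]$ is $w=P_V^\eps\phi$.
\item If $\eps>0$, $V$ is bounded and $V\le C_0$ with $C_0\ge0$, then $0\le P_V^\eps\le e^{C_0T}K_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By Lemma~\ref{2.1}, for large $\lambda$ the operator $GV$ has norm at most $\frac12$ with respect to $\sup|w|/(e_\lambda k_\eps(\cdot,\zeta))$ and with respect to $\sup|w|/e_\lambda$. This gives the first and the last assertion. By \eqref{2-4} and Lemma~\ref{2.1}~a) with $\delta-\eta$ in place of $\delta$, we have $|GV(K_\eps-K)|\le C\eps^\eta(k+k_\eps)$. The remaining terms of the series are summed as before.

b) $P_V^\eps(\cdot,\zeta)$ solves $\LL w=Vw$ with boundary values $\rho_\eps(\cdot,\zeta)\ge0$, so the maximum principle applies.
\end{proof}

\begin{lemma}\label{2.5}
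Let $F=F(x,u)$ be $C^1$ in $u$, and let $U$ be a random field. Assume that for every $h\in L^\infty(\Sigma)$ the difference $w=U(\xi+Qh)-U(\xi)$ is a.s.\ bounded and satisfies
\begin{equation}\label{2-7}
w=K_\eps Qh+G[F(U+w)-F(U)].
\end{equation}
Assume either that $|\partial_uF|\le Md^{\delta-2}$, or that $\eps>0$, $U$ is a.s.\ bounded and $F=F(u)$ satisfies $F'\le C_0$. Then $U(X)$ has all moments, and $D_\zeta U(X)=P_V^\eps(X,\zeta)$ with $V=\partial_uF(U)$.
\end{lemma}

\begin{proof}
Let $V_h:=\int_0^1\partial_uF(U+\theta w)\,d\theta$. Lemma~\ref{2.4} gives $w(X)=\langle P^\eps_{V_h}(X,\cdot),h\rangle_\HH$. Hence $|w|\le C\|Qh\|_{L^\infty}$ and, by \eqref{2-4}, $|w|\le Cd^{-\alpha}\|h\|_\HH$. Now replace $h$ by $\tau h$ and let $\tau\to0$. Then $V_{\tau h}\to V$ pointwise, and we pass to the limit in the series by dominated convergence.
\end{proof}

\section{Boundary value problems below the critical exponent}\label{s3}

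In this section we make the following assumption.
\begin{itemize}
\item[\textbf{(F)}] $f\colon\R\to\R$ is locally Lipschitz. On $\{|u|\ge1\}$ it is $C^2$ and satisfies $|f''(u)|\le C|u|^{p-2}$, where $2\le p<p_c$.
\end{itemize}
This forces $\alpha<2$. If $\alpha<2$, then (F) holds for $\pm|u|^{r-1}u$ and $\pm|u|^r$ with any $1<r<p_c$, taking $p=\max\{r,2\}$. The regularized problem is
\begin{equation}\label{3-1}
\LL u_\eps=f(u_\eps),\qquad u_\eps|_\Sigma=\xi_\eps+c_\eps,\qquad u_\eps|_{t=0}=u_0,
\end{equation}
where $c_\eps$ is deterministic, continuous, and zero at $t=0$. It has a unique maximal solution which is continuous up to the boundary.

\subsection{The truncated problem}

Choose $b>\alpha$ with $\delta:=2-b(p-1)>0$. Then $b<2$ and $\delta<1$. Let $\chi$ be smooth and even, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$, and put
\[ F(x,u):=f(u)\,(1-\chi(u))\,\chi(d(x)^bu). \]
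Then $F(x,0)=0$, $F$ is odd if $f$ is, and
\begin{equation}\label{3-2}
|\partial_uF|\le Cd^{\delta-2},\qquad|\partial_u^2F|\le Cd^{\delta-2+b}.
\end{equation}
For $\eps\in[0,r_0]$, a random field $U$ is called an \emph{$\eps$-solution} if
\[ \sup d^b\|U\|_2<\infty,\qquad DU=P^\eps_{\partial_uF(U)},\qquad \E U=\wt G\,\E F(U). \]

\begin{lemma}\label{3.1}
Let $U$ be an $\eps$-solution and $U'$ an $\eps'$-solution, possibly for different mollifiers. Then $\|U-U'\|_2\le C(\eps+\eps')^\eta d^{-b}$ with $\eta:=\min\{b-\alpha,\delta/2\}$.
\end{lemma}

\begin{proof}
Let $\mathcal E:=\sup e_\lambda^{-1}d^b\|U-U'\|_2<\infty$. By \eqref{3-2} and Lemma~\ref{2.1}~c),
\[ |\E(U-U')|\le C\lambda^{-\delta/4}\mathcal E\,e_\lambda d^{-b}. \]
The potentials $V=\partial_uF(U)$ and $V'=\partial_uF(U')$ satisfy $\|V-V'\|_2\le C\mathcal E\,e_\lambda d^{\delta-2}$. In the identity
\[ P_V^0-P_{V'}^0=\sum_{j\ge0}(GV)^jG\big[(V-V')P^0_{V'}\big] \]
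we use the deterministic bounds $|V|\le Cd^{\delta-2}$ and $|P^0_{V'}|\le Ck$. For large $\lambda$, Lemma~\ref{2.1}~a) gives $\|P_V^0-P_{V'}^0\|_2\le C\lambda^{-\delta/4}\mathcal E\,e_\lambda k$. Together with Lemma~\ref{2.4}~a), \eqref{2-4} and \eqref{2-6}, this yields
\[ \|U-U'-\E(U-U')\|_2\le C(\eps+\eps')^\eta d^{-\alpha-\eta}+C\lambda^{-\delta/4}\mathcal E\,e_\lambda d^{-\alpha}. \]
Thus $\mathcal E\le C(\eps+\eps')^\eta+C\lambda^{-\delta/4}\mathcal E$, and it remains to fix $\lambda$ large.
\end{proof}

Let $C_a$ be the space of continuous $w$ on $[0,T]\times\Omega$ with finite norm $\sup d^a|w|$.

\begin{proposition}\label{3.2}
There are counterterms $c_\eps$, equal to zero if $f$ is odd, with the following property. The solutions of $U_\eps=K(\xi_\eps+c_\eps)+GF(U_\eps)$ converge in $L^q(\PP;C_a)$ for all $a>\alpha$ and $q<\infty$. The limit $U$ does not depend on the mollifiers, and $U-\E U$ has the trace $\xi$.
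\end{proposition}

\begin{proof}
(i) By \eqref{3-2} and Lemma~\ref{2.1}~b)--d), the right-hand side of
\begin{equation}\label{3-3}
U_\eps=K\xi_\eps+G\big[F(U_\eps)-\E F(U_\eps)\big]+\wt G\,\E F(U_\eps)
\end{equation}
is a contraction in $L^2(\PP;C(\overline{\Omega_T}))$, with the weight $e_\lambda^{-1}$ and $\lambda$ large. For its fixed point we define
\[ c_\eps:=\big(\wt G\,\E F(U_\eps)\big)\big|_\Sigma . \]
Then $U_\eps=K(\xi_\eps+c_\eps)+GF(U_\eps)$, an equation which is pathwise uniquely solvable. If $f$ is odd, its solution for $c_\eps=0$ is an odd function of $\xi$ and hence solves \eqref{3-3}. So $c_\eps=0$ in this case.

(ii) Lemma~\ref{2.5} and \eqref{3-3} show that $U_\eps$ is an $\eps$-solution. By Lemma~\ref{2.4}, \eqref{2-4} and \eqref{2-5}, we have $\|U_\eps-\E U_\eps\|_q\le C_qd^{-\alpha}$. By Lemma~\ref{2.1}~c), the finite number $\mathcal M:=\sup e_\lambda^{-1}d^\alpha|\E U_\eps|$ satisfies $\mathcal M\le C\lambda^{-\delta/4}(\mathcal M+1)$. Consequently,
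\begin{equation}\label{3-4}
\|U_\eps\|_q\le C_qd^{-\alpha}\qquad(q<\infty).
\end{equation}

(iii) The difference $w=U_\eps-U_{\eps'}$, extended by zero to $t<0$, satisfies $|\LL w|\le Cd^{-2}|w|$. The mean value inequality on backward cylinders of radius $d(X)/2$ gives
\[ \E\sup d^{aq}|w|^q\le C\int_{\Omega_T}d^{aq-n-2}\,\E|w|^q . \]
Let $(a-\alpha)q\ge n+2$. By \eqref{3-4} the integrand is bounded. By Lemma~\ref{3.1} and interpolation it tends to zero pointwise as $\eps,\eps'\to0$. This proves convergence and independence of the mollifiers.

(iv) The fields $w_\eps:=F(U_\eps)-\E F(U_\eps)$ satisfy $|Dw_\eps|\le Cd^{\delta-2}k_\eps$, so they are bounded in $M^{2-\delta}$ by Proposition~\ref{2.3}~a). They converge in $L^2(\PP)$, uniformly on each set $\{d\ge r\}$. Hence $F(U)-\E F(U)\in M^{2-\delta}$. The error bound in Proposition~\ref{2.3}~b) allows us to pass to the limit in \eqref{3-3}:
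\[ U-\E U=Z+G\big[F(U)-\E F(U)\big]. \]
Now Proposition~\ref{2.3}~c) gives the trace.
\end{proof}

\subsection{General nonlinearities}

The truncation changes the nonlinearity only by a bounded function. Indeed, let $a\in(\alpha,b)$ and $\|w\|_{C_a}\le R$. Then $f(w)=F(w)$ unless $|w|\le3$ or $d^{b-a}\ge1/R$, and therefore
\begin{equation}\label{3-5}
|f(w)-F(w)|\le C_R .
\end{equation}

\begin{theorem}\label{3.3}
Assume \textnormal{(N)} and \textnormal{(F)}, and let $c_\eps$ and $U$ be as in Proposition~\ref{3.2}. For every $u_0$ there are a random time $\tau\in(0,\infty]$ and a solution $u=U+v$ of $\LL u=f(u)$, $u|_{t=0}=u_0$, on $[0,\tau)\times\Omega$ with the following properties.
\begin{enumerate}[a)]
\item The function $v$ is continuous on $[0,\tau)\times\overline\Omega$ and vanishes on $\Gamma$. If $\tau<\infty$, then $v$ is unbounded.
\item For all $T>0$ and $a>\alpha$, the solutions of \eqref{3-1} satisfy $\|u_\eps-u\|_{C_a}\to0$ in probability on $\{\tau>T\}$. The norm is read as $\infty$ if $u_\eps$ does not exist on $[0,T]$. The limit does not depend on the mollifiers.
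\item If $f'\le C_0$ almost everywhere, then $\tau=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $a<b$. Put $N(U,v):=f(U+v)-F(U)$ and consider
\begin{equation}\label{3-6}
v=e^{t\Delta}u_0+G\,N(U,v).
\end{equation}
Let $\|U\|_{C_a}\le R$ and $|v|\le R$. By (F) and \eqref{3-5}, both $|N|$ and its Lipschitz constant in $v$ are at most $C_Rd^{\delta-2}$. Lemma~\ref{2.1}~b) with $\lambda=1/t$ gives $G[d^{\delta-2}]\le Ct^{\delta/4}$ for $t\le1$. So the contraction principle yields a unique maximal solution of \eqref{3-6}, and a) holds. In the same way $u_\eps=U_\eps+v_\eps$, where $v_\eps$ solves \eqref{3-6} with $U_\eps$.

For b), pass to a subsequence along which $U_\eps\to U$ in $C_a$ almost surely, and let $\tau>T$. The function $N(U_\eps,v)-N(U,v)$ is bounded by $Cd^{\delta-2}$ and tends to zero locally uniformly. Its product with $d^{2-\delta/2}$ thus tends to zero uniformly. As long as $|v_\eps-v|\le1$, it follows that
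\[ |v_\eps-v|\le C\,G\big[d^{\delta-2}|v_\eps-v|\big]+o(1). \]
By Lemma~\ref{2.1}~b) with large $\lambda$, $v_\eps$ eventually exists on $[0,T]$ and converges uniformly to $v$.

In case c) we have $\LL|v|\le C_0|v|+|f(U)-F(U)|$. By \eqref{3-5} and the maximum principle, $v$ is bounded on bounded time intervals.
\end{proof}

If $f$ is not odd, $u$ may depend on the choice of $F$ and $\wt G$, which fixes the finite part of the counterterm. For odd $f$ there is no counterterm, and the limit can be described without any regularization.

\begin{definition}\label{3.4}
A \emph{solution} of \eqref{1-1} on $[0,T]$ is a random field $u=u(\xi)$ with trace $\xi$ which a.s.\ belongs to $C_a$ for all $a>\alpha$ and satisfies $\LL u=f(u)$ in $\Omega_T$ and $u|_{t=0}=u_0$. It is called \emph{regular} if $u(\xi)+u(-\xi)$ is a.s.\ bounded and if, for each $h\in L^\infty(\Sigma)$, also $u(\xi+Qh)-u(\xi)$ is a.s.\ bounded.
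\end{definition}

\begin{theorem}\label{3.5}
Assume \textnormal{(N)} and \textnormal{(F)}, and let $f$ be odd with $f'\le C_0$. For all $T$ and $u_0$, problem \eqref{1-1} has exactly one regular solution. It is the limit of the solutions of \eqref{3-1} with $c_\eps=0$.
\end{theorem}

\begin{proof}
Let $u=U+v$ be as in Theorem~\ref{3.3}. The field $U$ is odd in $\xi$, so $\E U=0$ and $u$ has the trace $\xi$. The bound $|U_\eps(\xi+Qh)-U_\eps(\xi)|\le C\|Qh\|_{L^\infty}$ from the proof of Lemma~\ref{2.5} passes to the limit. As $v$ is bounded, $u$ is regular.

Conversely, let $u$ be a regular solution. By \eqref{3-2} and \eqref{3-5}, the equation
\[ v=e^{t\Delta}u_0+G[f(u)-F(u-v)] \]
has a unique solution $v\in C(\overline{\Omega_T})$. Then $U':=u-v$ solves $\LL U'=F(U')$ with zero initial value. It has the trace $\xi$ and both boundedness properties of Definition~\ref{3.4}.

Recall that a bounded solution of $\LL w=0$ with zero initial value equals $K\phi$, where $\phi$ is the weak$^*$ limit of $\gamma_rw$. The bounded field $w=U'(\xi+Qh)-U'(\xi)$ has the trace $Qh$. Applying this fact to $w-G[F(U'+w)-F(U')]$, we obtain \eqref{2-7} with $\eps=0$. Similarly, $w=U'(\xi)+U'(-\xi)$ has trace zero and satisfies $w=G[Vw]$ with $|V|\le Cd^{\delta-2}$, because $F$ is odd. Hence this $w$ vanishes, and $U'$ is odd in $\xi$. By Lemma~\ref{2.5} and \eqref{2-6}, $U'$ is a $0$-solution. Lemma~\ref{3.1} gives $U'=U$, and so $v$ is the solution of \eqref{3-6}.
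\end{proof}

\section{Critical and supercritical absorption}\label{s4}

We drop (F), allow every $\kappa$ in (N), and assume instead:
\begin{itemize}
\item[\textbf{(A)}] $f\in C^1(\R)$ and $f'(u)\le C_0-c_0|u|^{p_c-1}$ for some $C_0\ge0$ and $c_0>0$.
\end{itemize}
Then \eqref{3-1} is globally solvable for any $c_\eps$. By Lemmas~\ref{2.4} and~\ref{2.5}, we have $0\le Du_\eps\le Ck_\eps$. We measure the total influence of the noise by
\[ v(X):=e^{-C_0t}\int_\Sigma D_\zeta u_\eps(X)\,d\zeta,\qquad m:=\E v . \]
Then $0\le v\le C$, $v|_{t=0}=0$ and
\begin{equation}\label{4-1}
\LL v=-(C_0-f'(u_\eps))\,v\le-c_0|u_\eps|^{p_c-1}v .
\end{equation}
The next lemma says that influence of the noise forces absorption.

\begin{lemma}\label{4.1}
At all points with $d\ge\eps$ we have $\E[|u_\eps|^{p_c-1}v]\ge c\,m^{p_c+2}d^{-2}$.
\end{lemma}

\begin{proof}
Fix $X=(t,x)$ with $m(X)>0$, and let $z_0\in\Gamma$ be a point nearest to $x$. For $A\ge2$ put $r:=Ad$ and
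\[ B:=\{(s,z)\in\Sigma:|s-t|<r^2,\ |z-z_0|<r\}. \]
Let $h:=r^{\kappa+1-n}1_B$ if $r\le r_0$, and $h:=1$ otherwise. By (N), we have $c1_B\le Qh\le C$ and $\|h\|_\HH\le Cr^\alpha$. Since $\int_{\Sigma\setminus B}k_\eps(X,\zeta)\,d\zeta\le C/A$, the variable $J:=\langle Du_\eps(X),h\rangle_\HH$ satisfies
\[ 0\le J\le Cv,\qquad \E J\ge c(m-C/A). \]
With $A=C'/m$ and $C'$ large, we get $\E J\ge c_1m$.

For $a>0$ take an increasing $\psi\in C^1(\R)$ with bounded derivative, $|\psi|\le2a$, and $\psi'=1$ on $[-a,a]$. By \eqref{2-5},
\begin{equation}\label{4-2}
\E[1_{\{|u_\eps|\le a\}}J]\le\E[\psi'(u_\eps)J]=\E[\psi(u_\eps)\xi(h)]\le2a\|h\|_\HH .
\end{equation}
For $a=c'mr^{-\alpha}$ with small $c'$, this is at most $c_1m/2$. As $p_c-1=2/\alpha$, we conclude
\[ \E[|u_\eps|^{p_c-1}v]\ge c\,a^{2/\alpha}m=c\,m^{p_c}r^{-2}=c\,m^{p_c+2}d^{-2}.\qedhere \]
\end{proof}

\begin{theorem}\label{4.2}
Assume \textnormal{(N)} and \textnormal{(A)}, and let $u_\eps$ solve \eqref{3-1}.
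\begin{enumerate}[a)]
\item For every $d_0>0$ there is a constant $C$, independent of $u_0$ and $c_\eps$, with
\[ \Var u_\eps(X)\le C\,|\log\eps|^{-1/(p_c+2)}\qquad(X\in\Omega_T,\ d(X)\ge d_0). \]
\item Let $f$ be odd and $c_\eps=0$. Then $u_\eps$ converges in probability, locally uniformly in $[0,T]\times\Omega$, to the deterministic solution $\bar u$ with initial value $u_0$ and zero boundary values.
\end{enumerate}
\end{theorem}

\begin{proof}
a) We may assume that $\eps$ is small. From $0\le v\le C$ and \eqref{4-1} we get $G[|u_\eps|^{p_c-1}v]\le C$. We integrate this at time $T$ against the first Dirichlet eigenfunction, which is comparable to $d$. Taking expectations and using Lemma~\ref{4.1}, we find
\[ \int_{\{d\ge\eps\}}m^{p_c+2}d^{-1}\le C . \]
There are at least $c|\log\eps|$ disjoint layers $S_r:=\{r<d<2r\}$ with $\eps\le r\le\sqrt\eps$. By H\"older's inequality, one of them satisfies
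\[ r^{-1}\int_{S_r}m\le C|\log\eps|^{-1/(p_c+2)} . \]
Let $\phi=\phi(x)$ vanish for $d\le r$ and equal $1$ for $d\ge2r$, with $|\nabla^j\phi|\le Cr^{-j}$. As $\LL m\le0$, we have $\LL(\phi m)\le m\Delta\phi-2\operatorname{div}(m\nabla\phi)$. For $d(X)\ge d_0$ and $Y\in S_r$ one has $G(X,Y)\le Cr$ and $|\nabla_yG(X,Y)|\le C$. Therefore $m(X)\le Cr^{-1}\int_{S_r}m$. Finally, $Q\,Du_\eps(X)\le C$ for $d(X)\ge d_0$, so \eqref{2-5} gives $\Var u_\eps(X)\le Cm(X)$.

b) Let $U_\eps$ be the solution for $u_0=0$. It is odd in $\xi$, hence centered, and $e^{-C_0t}|U_\eps|$ is subcaloric. By a) and the mean value inequality, $U_\eps\to0$ in probability, locally uniformly. The maximum principle bounds both $|u_\eps-U_\eps|$ and $|\bar u|$ by $e^{C_0t}e^{t\Delta}|u_0|$. Applied once more in $\{d>r\}$, it gives
\[ \sup_{d\ge r}|u_\eps-\bar u|\le C\sup_{d=r}\big(|U_\eps|+e^{t\Delta}|u_0|\big). \]
Let first $\eps\to0$ and then $r\to0$.
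\end{proof}

The spaces $M^a$ show that $p_c$ cannot be lowered, also when $\alpha\ge2$.

\begin{corollary}\label{4.3}
Assume \textnormal{(N)}, and let $f(u)=-|u|^{p-1}u$ with $p>1$, $u_0=0$ and $c_\eps=0$. Then $u_\eps(X)\to0$ in probability for all $X\in\Omega_T$ if and only if $p\ge p_c$.
\end{corollary}

\begin{proof}
For $p\ge p_c$, Theorem~\ref{4.2} applies. Let $p<p_c$. Both $u_\eps$ and $f(u_\eps)$ are centered, and $0\le Du_\eps\le K_\eps$. Hence $\|u_\eps\|_q\le C_qd^{-\alpha}$ and $\|Df(u_\eps)\|_2\le Cd^{-\alpha(p-1)}k_\eps$, where $\alpha(p-1)<2$. Proposition~\ref{2.3} gives $[u_\eps-K\xi_\eps]_{-\delta}\le C$ for some $\delta>0$. If $u_\eps\to0$, the moment bounds would imply $[Z]_{-\delta}\le C$. This is impossible, as $Z$ has the trace $\xi\ne0$.
\end{proof}

\section{The cubic equation on the half-line}\label{s5}

We now determine what remains of the noise at the critical exponent, in the model problem
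\begin{equation}\label{5-1}
\partial_tu_\eps=\partial_y^2u_\eps-u_\eps^3\quad(t\in\R,\ y>0),\qquad
u_\eps(t,0)=\frac\beta{\eps^2}\int\rho\Big(\frac{t-s}{\eps^2}\Big)\,dW_s .
\end{equation}
Here $\beta>0$, $W$ is a two-sided Brownian motion whose increments generate the filtration $(\mathcal F_t)$, and $\rho\in C_c^\infty((0,1))$ is a probability density. Constants may depend on $\beta$ and $\rho$. In this section $G$ is the Dirichlet heat kernel of the half-line, and
\[ K_y(t):=\frac{y\,e^{-y^2/4t}}{2\sqrt\pi\,t^{3/2}}1_{\{t>0\}},\quad k(t,y):=\frac y{(y^2+|t|)^{3/2}},\quad Z(t,y):=\int K_y(t-s)\,dW_s . \]
Note that $\int K_y=1$, $\int K_y^2=1/(\pi y^2)$ and $\int_0^\infty G(t,y,y')\,dt=\min\{y,y'\}$.

Let $\eps=1$, and let $u^{(s)}$ be the solution starting from zero at time $s$. It is centered. As in Lemma~\ref{2.5}, $0\le D_ru^{(s)}(t,y)\le\beta(K_y*\rho)(t-r)$, so $\|u^{(s)}(t,y)\|_q\le C_q/(1+y)$. For $s'<s<t$ the maximum principle gives
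\[ |u^{(s')}-u^{(s)}|(t)\le e^{(t-s)\Delta}|u^{(s')}(s)| . \]
The supremum of the right-hand side over a bounded set is $O(|s|^{-1})$ in $L^q(\PP)$. Thus $u^{(s)}$ converges, as $s\to-\infty$, to a stationary, adapted and centered solution $u$ with the same bounds. The same limit for general $\eps$ defines the \emph{stationary solution} $u_\eps$ of \eqref{5-1}. By scaling, it has the law of $\eps^{-1}u(t/\eps^2,y/\eps)$.

The Feynman--Kac formula passes to the limit by dominated convergence:
\begin{equation}\label{5-2}
D_ru(t,y)=\beta\,\mathbf E_y\Big[\rho(t-\tau-r)\exp\Big(-3\int_0^\tau u(t-s,B_s)^2\,ds\Big)\Big].
\end{equation}
Here $B$ is an independent Brownian motion with generator $\partial_y^2$, started at $y$, and $\tau$ is its hitting time of $0$.

\subsection{Tangential averages}

For stationary processes $A,A'$ put $\lrv A{A'}:=\int_\R\Cov(A_0,A'_t)\,dt$. This form takes the place of the tangential norm of Definition~\ref{2.2}. Let
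\[ \varpi(t,y):=\E[D_0u(t,y)\,|\,\mathcal F_0],\qquad \mu(y):=\int_\R\varpi(t,y)\,dt\in[0,\beta],\qquad\sigma(y):=\|\mu(y)\|_2 . \]
The number $\sigma(y)$ is the effective strength of the noise at distance $y$. Integrating $(\partial_t-\partial_y^2+3u^2)D_0u=0$ over $t$, we obtain in $L^2(\PP)$
\begin{equation}\label{5-3}
\mu''(y)=\E\Big[\int_\R3u(t,y)^2D_0u(t,y)\,dt\,\Big|\,\mathcal F_0\Big]\ge0,\qquad \mu'(y)=-\int_y^\infty\mu'' .
\end{equation}
The second identity holds because $\mu$ is bounded and convex. The Clark--Ocone formula $A=\E A+\int\E[D_sA|\mathcal F_s]\,dW_s$ (see \cite{Nu}), stationarity and Tonelli's theorem give, at each level $y$,
\begin{equation}\label{5-4}
\E u^2=\E\int\varpi^2dt,\quad \lrv uu=\sigma^2,\quad\lrv u{u^3}=\E[\mu\mu''],\quad\lrv{u^3}{u^3}=\|\mu''\|_2^2 .
\end{equation}
We write $\theta_q(y):=y\|u(0,y)\|_q$ and $\bar\sigma(y):=y^{-1}\int_0^y\sigma$.

\begin{lemma}\label{5.1}\quad
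\begin{enumerate}[a)]
\item $\sigma$ is nonincreasing and $\theta_2(y)\le C\sigma(y/2)$.
\item $\sigma>0$, and as $y\to\infty$ we have $\sigma(y)\to0$ and $y^{1/4}\sigma(y)\to\infty$.
\item $|y\sigma'(y)|\le C\sup_{y'\ge y}\theta_4(y')^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Monotonicity follows from \eqref{5-3}. The maximum principle for $D_0u$ gives $0\le\varpi(\cdot,y)\le K_{y/2}*\varpi(\cdot,y/2)$. Now use Young's inequality and \eqref{5-4}.

b) Let $m:=\E\mu$. By stationarity,
\[ m(y)=\E\int D_ru(0,y)\,dr,\qquad m''(y)=3\,\E\Big[u(0,y)^2\int D_ru(0,y)\,dr\Big]. \]
Suppose that $m\ge m_0>0$. For $y\ge1$ put $J:=\int_{-Ay^2}^0D_ru(0,y)\,dr$. Then $\E J\ge m_0-CA^{-1/2}\ge m_0/2$ for a large fixed $A$. As in \eqref{4-2}, $\E[1_{\{|u|\le a\}}J]\le2aA^{1/2}y$. The choice $a=m_0/(8A^{1/2}y)$ gives $m''\ge cy^{-2}$. Hence $m'\le-c/y$, which contradicts $m\ge0$. So $m\to0$, and $\sigma^2\le\beta m\to0$.

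By \eqref{5-2} and Jensen's inequality,
\[ \sigma(y)\ge m(y)\ge\beta\exp\Big(-3\int_0^\infty\min\{y,y'\}\,\|u(0,y')\|_2^2\,dy'\Big). \]
The integral is finite, and it is $o(\log y)$ because $\theta_2\to0$.

c) We have $|\sigma'|\le\|\mu'\|_2$ and $\|\mu''(y)\|_2\le3\beta\|u(0,y)\|_4^2$.
\end{proof}

\subsection{Dependence on blocks of the noise}

For $\ell\ge1$ we divide the time axis into the blocks $I_j:=((j-1)\ell^2,j\ell^2]$. Let $W'$ be an independent copy of $W$. We obtain $A^{[j]}$ from a random variable $A$ by replacing the increments of $W$ on $I_j$ by those of $W'$. The martingale decomposition along the blocks and \cite[Theorem~2]{BBLM} give, for $q\ge2$,
\begin{align}
|\Cov(A,A')|&\le\sum_j\|A-A^{[j]}\|_2\,\|A'-A'^{[j]}\|_2,\label{5-5}\\
\|A-\E A\|_q&\le C_q\Big\|\Big(\sum_j|A-A^{[j]}|^2\Big)^{1/2}\Big\|_q .\label{5-6}
\end{align}

\begin{lemma}\label{5.2}
Let $1\le\ell\le y$ and $q\ge2$.
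\begin{enumerate}[a)]
\item $|u-u^{[j]}|(t,y)\le C\ell\,k(t-j\ell^2,y)\,\Lambda_j$, where
\[ \Lambda_j:=\ell^{-3}\int_{(j-1)\ell^2}^{(j+2)\ell^2}\int_0^\ell y'\big(|u|+|u^{[j]}|\big)(s,y')\,dy'\,ds . \]
\item $\theta_q(y)\le C_q(\bar\sigma(\ell)+\ell/y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We may take $j=0$. The function $w:=|u-u^{[0]}|$ is bounded and subcaloric. It vanishes for $t\le-\ell^2$, and $w(t,0)=0$ for $t\ge\ell^2$. Choose a cutoff $\phi(s,y')=1-\phi_1(s/\ell^2)\phi_2(y'/\ell)$, where $\phi_1$ drops from $1$ to $0$ on $[1,2]$ and $\phi_2$ drops from $1$ to $0$ on $[\frac14,\frac12]$. Then $\phi w$ has zero boundary values, and
\[ (\partial_s-\partial_{y'}^2)(\phi w)\le(\partial_s\phi+\partial_{y'}^2\phi)w-2\partial_{y'}(w\,\partial_{y'}\phi). \]
For $|s|\le2\ell^2$ and $y'\le\ell/2$ we have $G(t-s,y,y')\le Cy'k(t,y)$ and $|\partial_{y'}G|\le Ck(t,y)$. Since also $|\partial_{y'}\phi|\le Cy'\ell^{-2}$, integration against $G$ gives a).

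b) Put $a_j:=y\ell\,k(j\ell^2,y)$, so that $\sum a_j^2\le C$ and $\max a_j\le\ell/y$. By a) and \eqref{5-6}, we have $\theta_q(y)\le C_q\|R\|_q$ with $R:=(\sum a_j^2\Lambda_j^2)^{1/2}$. Lemma~\ref{5.1}~a) gives $\|R\|_2\le C\bar\sigma(\ell)$.

Shift $(\dot W,\dot W')$ by $(h,h')\in L^2(\R)^2$. By the maximum principle, $u$ and all $u^{[j]}$ change by at most $\beta K_{y'}*\rho*(|h|+|h'|)$ at level $y'$. The norm of this function in $L^2(\R)$ is at most $C\|(h,h')\|_{L^2}$. By the inequalities of Cauchy--Schwarz and Minkowski, the sequence $(\Lambda_j)$ changes by at most $C\|(h,h')\|_{L^2}$ in the square-sum norm. So $R$ is Lipschitz with constant $C\ell/y$, and \eqref{2-5} gives $\|R\|_q\le\|R\|_2+C_q\ell/y$.
\end{proof}

\begin{lemma}\label{5.3}
As $y\to\infty$, we have $y\sigma'(y)=o(\sigma(y))$ and $\sigma(y\sigma(y))/\sigma(y)\to1$. For every $q\ge2$ we have $\theta_q\le C_q\sigma$. The processes $Y_t^\ell:=\ell\,u(\ell^2t,\ell)/\sigma(\ell)$ satisfy, uniformly in $\ell\ge1$,
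\begin{equation}\label{5-7}
\lrv{Y^\ell}{Y^\ell}=1,\quad\|Y^\ell_t\|_q\le C_q,\quad\|Y_t^\ell-(Y_t^\ell)^{[j]}\|_q\le C_q(1+|t-j|)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S(y):=y^{-1/4}\max_{y'\le y}y'^{1/4}\sigma(y')$. Then $S(y)\to0$, $S(y)\ge cy^{-1/4}$ for $y\ge1$, and $\bar\sigma(\ell)\le\frac43(y/\ell)^{1/4}S(y)$ for $\ell\le y$. For large $y$ we apply Lemma~\ref{5.2}~b) with $\ell=yS(y)^{4/5}$ at all levels $y'\ge y$. Together with Lemma~\ref{5.1}~c), this gives
\[ |y\sigma'(y)|\le CS(y)^{8/5}. \]
Hence $(y^{1/4}\sigma)'>0$ at every large $y$ with $S(y)=\sigma(y)$. By Lemma~\ref{5.1}~b) there are arbitrarily large such points. They form a closed set which, far out, contains a right neighborhood of each of its points. So $S=\sigma$ on some interval $[y_0,\infty)$.

It follows that $\bar\sigma\le C\sigma$ and that $|(\sigma^{-3/5})'|\le C/y$ on $[y_0,\infty)$. This is the first assertion. For $\ell=y\sigma(y)$ and large $y$ we get
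\[ 0\le\sigma(y)^{-3/5}-\sigma(\ell)^{-3/5}\le C|\log\sigma(y)|, \]
so $\sigma(\ell)/\sigma(y)\to1$. Lemma~\ref{5.2}~b) with this $\ell$ yields $\theta_q(y)\le C_q\sigma(y)$ for large $y$; for bounded $y$ this is clear. Consequently $\|\Lambda_j\|_q\le C_q\bar\sigma(\ell)\le C_q\sigma(\ell)$ for all $\ell\ge1$. Now \eqref{5-7} follows from \eqref{5-4} and Lemma~\ref{5.2}~a) with $y=\ell$.
\end{proof}

\begin{lemma}\label{5.4}
Let $M\to\infty$, $\ell=\ell(M)\ge1$, and $\varphi_M\to\varphi$ in $L^2(\R)$. Then $M^{-1}\int\varphi_M(t/M^2)Y_t^\ell\,dt$ converges in law to the centered normal distribution with variance $\int\varphi^2$.
\end{lemma}

\begin{proof}
By \eqref{5-5} and \eqref{5-7}, $|\Cov(Y^\ell_0,Y^\ell_t)|\le C(1+|t|)^{-3/2}$. So the variance of the integral is at most $C\int\varphi_M^2$, and we may assume $\varphi_M=\varphi\in C_c(\R)$. The variance then tends to $\int\varphi^2$.

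Let $\wt Y_t$ be the conditional expectation of $Y_t^\ell$ given the increments of $W$ on $\ell^2[t-N,t+N]$. By the conditional form of \eqref{5-5}, the remainder $A_t:=Y_t^\ell-\wt Y_t$ satisfies $\|A_t\|_2\le C/N$. This conditioning commutes with integrating out a block. Therefore
\[ \|A_t-A_t^{[j]}\|_2\le C\min\{N^{-1},(1+|t-j|)^{-3/2}\}, \]
and $\int|\Cov(A_0,A_t)|\,dt\le CN^{-2/3}$. Replacing $Y^\ell$ by $\wt Y$ thus changes the integral by at most $CN^{-1/3}$ in $L^2(\PP)$.

For fixed $N$, the new integral is a sum of $O(M^2)$ centered variables of $L^4$-norm $O(M^{-1})$, with a range of dependence independent of $M$. By the central limit theorem for such arrays (see \cite{CS}), its law approaches the centered normal law with the same variance. Finally, let $N\to\infty$.
\end{proof}

\begin{theorem}\label{5.5}
For every $\beta>0$ and every $\rho$, the stationary solutions of \eqref{5-1} satisfy
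\[ |\log\eps|^{1/2}\,u_\eps\ \longrightarrow\ \sqrt{\pi/6}\;Z\qquad(\eps\to0) \]
in the sense of finite-dimensional distributions on $\R\times(0,\infty)$, with convergence of all moments. In particular, $\E u_\eps(t,y)^2\sim(6y^2|\log\eps|)^{-1}$.
\end{theorem}

\begin{proof}
(i) We first show that $u^L(t,y):=L\,u(L^2t,Ly)/\sigma(L)$ converges to $Z$ as $L\to\infty$. Put $M:=1/\sigma(L)$ and $\ell:=L/M$. By Lemma~\ref{5.3}, $\sigma(\ell)/\sigma(L)\to1$. We use Duhamel's formula in $\{y>\ell\}$ and send the initial time to $-\infty$. This gives
\[ \big\|u(t,y)-(K_{y-\ell}*u(\cdot,\ell))(t)\big\|_2\le\int_\ell^\infty y'\|u(0,y')\|_6^3\,dy'\le C\frac{\sigma(\ell)^3}\ell\le C\frac{\sigma(L)^2}L . \]
Up to an error $O(\sigma(L))$ in $L^2(\PP)$, the variable $u^L(t,y)$ therefore equals
\[ \frac{\sigma(\ell)}{\sigma(L)}\,\frac1M\int K_{y-1/M}\Big(t-\frac s{M^2}\Big)Y_s^\ell\,ds . \]
Lemma~\ref{5.4}, applied to linear combinations, gives convergence of the finite-dimensional distributions. The moments converge because $\theta_q\le C_q\sigma$ and $\sigma$ is slowly varying.

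(ii) Since $Y^L_t=u^L(t,1)$, step (i) shows that
\[ \Cov\big(Y_0^L,(Y_t^L)^3\big)\to\E[Z(0,1)Z(t,1)^3]=\frac3\pi\,\E[Z(0,1)Z(t,1)]. \]
By \eqref{5-5}, \eqref{5-7} and H\"older's inequality, all covariances between the processes $Y^L$ and $(Y^L)^3$ are at most $C(1+|t|)^{-3/2}$ in absolute value. Hence $\lrv{Y^L}{(Y^L)^3}\to3/\pi$ and $\lrv{(Y^L)^3}{(Y^L)^3}\le C$. In view of \eqref{5-4} and \eqref{5-3}, this means
\[ \E[\mu\mu'']=\Big(\frac3\pi+o(1)\Big)\frac{\sigma^4}{y^2},\qquad\|\mu''\|_2\le C\frac{\sigma^3}{y^2},\qquad\|\mu'\|_2\le C\frac{\sigma^3}y . \]
We arrive at an ordinary differential equation in the normal variable:
\[ (\sigma^2)''=2\,\E[\mu\mu'']+2\|\mu'\|_2^2=\Big(\frac6\pi+o(1)\Big)\frac{\sigma^4}{y^2}. \]
As $\sigma$ is nonincreasing and slowly varying, integration over $(y,\infty)$ gives $-(\sigma^2)'=(6/\pi+o(1))\sigma^4/y$. Thus $\sigma(y)^{-2}\sim\frac6\pi\log y$. Taking $L=1/\eps$ in (i) completes the proof.
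\end{proof}

\begin{example}
We always have $p_c\le3$. So the Allen--Cahn nonlinearity $u-u^3$ satisfies (A) for every noise as in (N), and the regularized solutions converge to the solution with homogeneous Dirichlet condition. In contrast, let $\alpha<2$. For $f(u)=u-|u|u$, problem \eqref{1-1} has a unique global regular solution by Theorem~\ref{3.5}. For the Fisher--KPP nonlinearity $u-u^2$, Theorem~\ref{3.3} gives a renormalized solution up to a positive lifetime. All three equations lie in the range $p\ge2/\alpha$.
\end{example}

\begin{thebibliography}{99}
\bibitem{ABL} A. Agresti, A. Blessing, E. Luongo, Global well-posedness of 2D Navier--Stokes with Dirichlet boundary fractional noise, arXiv:2407.03988.
\bibitem{AL} A. Agresti, E. Luongo, Global well-posedness and interior regularity of 2D Navier--Stokes equations with stochastic boundary conditions, arXiv:2306.11081.
\bibitem{AB} E. Al\`os, S. Bonaccorsi, Stochastic partial differential equations with Dirichlet white-noise boundary conditions, Ann. Inst. H. Poincar\'e Probab. Statist. 38 (2002).
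\bibitem{Bo} V. I. Bogachev, Gaussian Measures, Amer. Math. Soc., 1998.
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, Moment inequalities for functions of independent random variables, Ann. Probab. 33 (2005).
\bibitem{X} Boundary singularity and renormalization for linear evolution PDEs with Brownian boundary data, arXiv:2612.10307.
\bibitem{BGPR} Z. Brze\'zniak, B. Goldys, S. Peszat, F. Russo, Second order PDEs with Dirichlet white noise boundary conditions, J. Evol. Equ. 15 (2015).
\bibitem{CD} B. Castillo, A. Dunlap, McKean--Vlasov limits of scaling-critical reaction-diffusion equations with random initial data, preprint, 2025.
\bibitem{CS} L. H. Y. Chen, Q.-M. Shao, Normal approximation under local dependence, Ann. Probab. 32 (2004).
\bibitem{CFZ} M. Cranston, E. Fabes, Z. Zhao, Conditional gauge and potential theory for the Schr\"odinger operator, Trans. Amer. Math. Soc. 307 (1988).
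\bibitem{DD} G. Da Prato, A. Debussche, Two-dimensional Navier--Stokes equations driven by a space-time white noise, J. Funct. Anal. 196 (2002).
\bibitem{DZ} G. Da Prato, J. Zabczyk, Evolution equations with white-noise boundary conditions, Stochastics Stochastics Rep. 42 (1993).
\bibitem{DL} G. Del Sarto, M. Lenzi, Global well-posedness for small data in a 3D temperature-velocity model with Dirichlet boundary noise, arXiv:2505.11447.
\bibitem{DPRS} R. Denk, D. Plo\ss, S. Rau, J. Seiler, Boundary value problems with rough boundary data, J. Differential Equations 366 (2023).
\bibitem{EI} S. D. Eidelman, S. D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, Trans. Moscow Math. Soc. 23 (1970).
\bibitem{ES} O. Enchev, D. W. Stroock, Rademacher's theorem for Wiener functionals, Ann. Probab. 21 (1993).
\bibitem{GRZ} S. Gabriel, T. Rosati, N. Zygouras, The Allen--Cahn equation with weakly critical random initial datum, Probab. Theory Related Fields (2025).
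\bibitem{GH} M. Gerencs\'er, M. Hairer, Boundary renormalisation of SPDEs, arXiv:2110.03656.
\bibitem{GP} B. Goldys, S. Peszat, Linear parabolic equation with Dirichlet white noise boundary conditions, J. Differential Equations 362 (2023).
\bibitem{Gr} G. Grubb, Functional Calculus of Pseudodifferential Boundary Problems, 2nd ed., Birkh\"auser, 1996.
\bibitem{HRW} M. Hairer, M. D. Ryser, H. Weber, Triviality of the 2D stochastic Allen--Cahn equation, Electron. J. Probab. 17 (2012).
\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, A diagram-free approach to the stochastic estimates in regularity structures, Invent. Math. 237 (2024).
\bibitem{MV} M. Marcus, L. V\'eron, Semilinear parabolic equations with measure boundary data and isolated singularities, J. Anal. Math. 85 (2001).
\bibitem{Nu} D. Nualart, The Malliavin Calculus and Related Topics, 2nd ed., Springer, 2006.
\bibitem{Wu} W. B. Wu, Nonlinear system theory: another look at dependence, Proc. Natl. Acad. Sci. USA 102 (2005).
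\end{thebibliography}
\end{document}
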